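# A short proof that toric Einstein four-manifolds of non-negative curvature are symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a closed simply connected Einstein four-manifold with non-negative sectional curvature and an isometric $T^2$-action is $S^4$, $\mathbb{CP}^2$ or $S^2\times S^2$ with its standard metric. We give a short proof. Normalize $\mathrm{Ric}=g$. Bochner's formula bounds the volume from below in terms of the areas of the surfaces fixed by circle subgroups. Gauss–Bonnet on these surfaces then gives $\mathrm{Vol}\ge 4\pi^2\chi$, which forces equality in the Gursky–LeBrun inequality for the Weyl curvature. The proof needs only an upper curvature bound along these surfaces.

## 1. Introduction

Throughout, manifolds are connected, $T$ is the two-torus, and actions are effective. We prove the following theorem.

**Theorem 1** (Liu [11, Theorem 1.1]). *Let $(M^4,g)$ be a closed simply connected Einstein manifold with non-negative sectional curvature and an isometric $T$-action. Then, up to scaling, $(M,g)$ is isometric to the round $S^4$, to $\mathbb{CP}^2$ with the Fubini–Study metric, or to the product of two round two-spheres of equal radius.*

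### Previous proofs

Liu starts from the topological classification of non-negatively curved four-manifolds with symmetry. He derives smoothness conditions at the singular orbits, proves that the action is polar, and treats three cases by different methods.

- For $\chi=4$, he proves uniqueness for a singular elliptic boundary problem on the orbit space and solves that problem explicitly.
- For definite intersection form, he applies the classification theorem of Gursky and LeBrun [7, Theorem A].
- For $S^4$, he diagonalizes the metric and applies Brendle's theorem on non-negative isotropic curvature [2].

In 2026, Broder and Lafuente [3] and Li and Sun [10] classified the toric Einstein metrics on $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ with no curvature assumption. They also proved that $3|\tau|\le\chi$ in the toric Einstein case. These stronger results imply Theorem 1, once one restricts the topology and discards the Page metric. Their proofs use the reduced Einstein equations on the orbit space, new identities and maximum principles for the Weyl curvature, and conformally Kähler geometry.

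Without symmetry, Cheng [4] and Gursky and Malchiodi [8] treat strictly positive curvature when $\chi\le3$. This does not cover Theorem 1.

### What is new

Call a surface in $M$ an *axis* if it is a connected component of the fixed set of a circle subgroup of $T$ and contains a point fixed by all of $T$. We derive Theorem 1 from one volume estimate, which holds under a weaker hypothesis.

**Theorem 2.** *Let $(M^4,g)$ be closed and simply connected, with $\mathrm{Ric}=g$ and an isometric $T$-action. Suppose that every plane tangent to an axis has sectional curvature at most $1$. Then*
$$\mathrm{Vol}(M)\ge 4\pi^2\chi(M),\tag{1}$$
*and $(M,g)$ is one of the three spaces in Theorem 1.*

*Theorem 2 implies Theorem 1.* Suppose $\sec\ge0$. The Einstein constant is positive, since otherwise $M$ would be flat, closed and simply connected. Scale so that $\mathrm{Ric}=g$. Every orthonormal frame satisfies
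$$\sec(e_1,e_2)+\sec(e_1,e_3)+\sec(e_1,e_4)=1,$$
so $\sec\le1$. ∎

The proof of Theorem 2 uses no orbit space, polarity or reduced Einstein equations. It also uses no classification of torus actions, of diffeomorphism types, or of self-dual or Hermitian Einstein metrics. Apart from textbook facts, its only input is the inequality below. Here $W^\pm$ are the two halves of the Weyl tensor, viewed as trace-free symmetric endomorphisms of $\Lambda^\pm$, and $|W^\pm|^2$ is the sum of the squares of the eigenvalues.

**Gap inequality** (Gursky–LeBrun [7]). *Let $(M^4,g)$ be closed and oriented, with $\mathrm{Ric}=g$ and volume $V$. If $W^+\not\equiv0$, then*
$$\int_M|W^+|^2\ge\tfrac23V,$$
*and equality implies $\nabla W^+=0$. The same holds for $W^-$.*

This inequality involves neither symmetry nor sectional curvature. It is already an ingredient of Liu's proof, through [7, Theorem A]. We recall its short proof in the appendix.

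Two ideas below have antecedents. First, Proposition 4 is in fact an equality, as one sees by integrating the eigenfunction equation for the orbit volume due to Dammerman and Liu [11, §4]. Li and Sun [10] also use the relation between the boundary fluxes and the areas of the axes. We need only one inequality, and it has a direct proof that avoids polarity. Second, Gursky [6] used a Weyl gap to bound the volume of non-round Einstein metrics on $S^4$ from above. To my knowledge, the lower bound (1) and the resulting proof of Theorem 1 are new.

In Sections 2–4, $(M,g)$ is as in Theorem 2 and $V$ is its volume. We write $\Delta=\operatorname{div}\nabla$, and we identify the Lie algebra $\mathfrak t$ of $T$ with a space of commuting Killing fields.

## 2. Counting axes

Recall that each component of the fixed set of a group of isometries is a closed totally geodesic submanifold. Its tangent space at a point is the subspace fixed by the group. Thus the axes are closed totally geodesic surfaces. They are $T$-invariant because $T$ is connected and abelian. Let $F$ be the fixed set of $T$.

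**Lemma 3.** *The set $F$ is finite, there are finitely many axes, and distinct axes meet only in $F$. Moreover,*
$$\sum_{S\text{ axis}}\chi(S)=2\chi(M).$$

*Proof.* At $p\in F$, the isotropy representation embeds $T$ in $SO(4)$ as a maximal torus. So $T$ acts on $T_pM$ by independent rotations of two orthogonal planes. Hence $p$ is isolated in $F$ and lies on exactly two axes, one tangent to each plane. This proves both finiteness statements. A point outside $F$ is fixed by at most one circle subgroup, so it lies on at most one axis.

Take a field in $\mathfrak t$ that generates a dense subgroup of $T$. It vanishes exactly on $F$ and is tangent to every axis. At each zero its linearization, on $M$ or on an axis, is invertible and skew-symmetric, so the index is $+1$. By Poincaré–Hopf, $\chi(M)=\#F$ and $\chi(S)=\#(F\cap S)$. Summing over the axes counts each point of $F$ twice. ∎

## 3. Volume and the area of the axes

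This section does not use the bound on sectional curvature.

**Proposition 4.** $\displaystyle V\ge\pi\sum_{S\text{ axis}}\mathrm{Area}(S)$.

*Proof.* Fix a basis $X_1,X_2$ of $\mathfrak t$, and put
$$G_{ij}=\langle X_i,X_j\rangle,\qquad \rho=|X_1\wedge X_2|=\sqrt{\det G}.$$
The function $\rho^2$ is smooth on all of $M$.

**Step 1: $\Delta\log\rho\ge-2$ wherever $\rho>0$.** A change of basis of $\mathfrak t$ multiplies $\rho$ by a constant. So we may assume that $X_1,X_2$ are orthonormal at the point considered. At that point,
$$2\Delta\log\rho=\Delta\log\det G=\sum_i\Delta G_{ii}-\sum_{i,j}|\nabla G_{ij}|^2 .$$
Bochner's formula for Killing fields gives
$$\Delta G_{ii}=2|\nabla X_i|^2-2\,\mathrm{Ric}(X_i,X_i)=2|\nabla X_i|^2-2.$$
Since the fields are Killing and commute, $\nabla G_{ij}=-2\nabla_{X_j}X_i$. Therefore
$$\Delta\log\rho=-2+\sum_i\Big(|\nabla X_i|^2-2\sum_j|\nabla_{X_j}X_i|^2\Big).\tag{2}$$
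The functions $G_{ij}$ are $T$-invariant, so each $\nabla_{X_j}X_i$ is orthogonal to $X_1$ and $X_2$. In an orthonormal basis $X_1,X_2,e_3,e_4$, the skew-symmetric map $\nabla X_i$ thus has the block form
$$\begin{pmatrix}0&-B_i^{\mathsf T}\\ B_i&C_i\end{pmatrix},\qquad |B_i|^2=\sum_j|\nabla_{X_j}X_i|^2 .$$
The $i$-th bracket in (2) equals $|C_i|^2\ge0$.

**Step 2: integration.** For $\varepsilon>0$, the function $f=\frac12\log(\rho^2+\varepsilon^2)$ is smooth on $M$. Where $\rho=0$ it attains its minimum, so $\Delta f\ge0$ there. Where $\rho>0$, Step 1 gives
$$\Delta f=\operatorname{div}\Big(\frac{\rho^2}{\rho^2+\varepsilon^2}\nabla\log\rho\Big)\ge-2+\frac{2\varepsilon^2|\nabla\rho|^2}{(\rho^2+\varepsilon^2)^2}.$$
Since $\int_M\Delta f=0$, we obtain
$$V\ge\int_{\{\rho>0\}}\frac{\varepsilon^2|\nabla\rho|^2}{(\rho^2+\varepsilon^2)^2}.\tag{3}$$

**Step 3: the limit $\varepsilon\to0$.** Let $S$ be an axis and $q\in S\setminus F$. Choose a basis $X,Y$ of $\mathfrak t$ with $X|_S=0$ and $X\wedge Y=X_1\wedge X_2$. Then $Y_q$ is non-zero and tangent to $S$. The skew-symmetric map $(\nabla X)_q$ has kernel $T_qS$, so it acts on the normal plane $N_qS$ as a non-zero multiple of a quarter turn.

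Let $e\in N_qS$ be a unit vector. Along the geodesic $\exp_q(re)$ we have $X=r\widetilde X(r)$, where $\widetilde X$ is smooth and $\widetilde X(0)=\nabla_eX$. Thus $\rho=r\,|\widetilde X\wedge Y|$ for $r\ge0$. The second factor is smooth near $r=0$, and its value there is
$$c=c(q)=|\nabla_eX|\,|Y_q|>0,$$
which does not depend on $e$. Since $|\nabla\rho|\ge|\partial_r\rho|$, every non-zero $v\in N_qS$ satisfies
$$\lim_{\varepsilon\to0}\frac{\rho(\exp_q\varepsilon v)}{\varepsilon}=c|v|,\qquad \liminf_{\varepsilon\to0}|\nabla\rho|(\exp_q\varepsilon v)\ge c.\tag{4}$$

Choose a compact set $K_S\subset S\setminus F$ in each axis. These sets are disjoint by Lemma 3. So for small $\delta$, the normal tubes of radius $\delta$ over them are embedded and disjoint. Restrict the integral (3) to these tubes, and parametrize them by $\exp_q(\varepsilon v)$ with $q\in K_S$ and $|v|<\delta/\varepsilon$. At fixed $(q,v)$, the volume element is $\varepsilon^2(1+o(1))\,dv\,dq$ as $\varepsilon\to0$. Fatou's lemma and (4) give
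$$V\ge\sum_S\int_{K_S}\int_{N_qS}\frac{c^2}{(1+c^2|v|^2)^2}\,dv\,dq=\pi\sum_S\mathrm{Area}(K_S).$$
Now let each $K_S$ exhaust $S\setminus F$. ∎

## 4. Proof of Theorem 2

Each axis $S$ is totally geodesic, so its Gauss curvature is at most $1$. Gauss–Bonnet gives $\mathrm{Area}(S)\ge2\pi\chi(S)$. By Proposition 4 and Lemma 3,
$$V\ge2\pi^2\sum_S\chi(S)=4\pi^2\chi(M).$$
This proves (1).

Orient $M$, write $\chi$ and $\tau$ for its Euler characteristic and signature, and put $A_\pm=\int_M|W^\pm|^2$. For $\mathrm{Ric}=g$, the Chern–Gauss–Bonnet and signature formulas [1, Chapter 6] read
$$8\pi^2\chi=A_++A_-+\tfrac23V,\qquad 12\pi^2\tau=A_+-A_-.\tag{5}$$
The first formula and (1) give
$$A_++A_-\le\tfrac43V.\tag{6}$$

We claim that each of $A_+$ and $A_-$ equals either $0$ or $\frac23V$. If both are non-zero, this follows from (6) and the gap inequality. If both are zero, there is nothing to prove.

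In the remaining case, choose the orientation so that $A_-=0<A_+$. As $W^-=0$, a harmonic anti-self-dual two-form satisfies the Bochner equation $\nabla^*\nabla\omega+\frac43\omega=0$, and hence vanishes. So $b_2^-=0$ and $\chi=2+\tau$. Then (5) gives
$$A_+=12\pi^2\tau,\qquad V=6\pi^2(4-\tau).$$
Now (6) reads $12\tau\le8(4-\tau)$. Since $\tau$ is a positive integer, $\tau=1$. Therefore $A_+=12\pi^2=\frac23V$, and the claim holds.

By the claim and the equality case of the gap inequality, both $W^+$ and $W^-$ are parallel. Since $g$ is Einstein, its whole curvature tensor is parallel. Thus $M$ is a compact simply connected symmetric space of dimension four. By Cartan's classification, it is a round $S^4$, a Fubini–Study $\mathbb{CP}^2$, or a product of two round two-spheres. In the last case the Einstein condition makes the radii equal. ∎

## 5. Remarks

**The constants.** With $\mathrm{Ric}=g$, the three models have the following data. In particular, (1) is sharp.

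| $M$ | $\chi$ (also the number of axes) | area of each axis | $V$ | $(A_+,A_-)$ |
|---|---|---|---|---|
| $S^4$ | $2$ | $12\pi$ | $24\pi^2$ | $(0,0)$ |
| $\mathbb{CP}^2$ | $3$ | $6\pi$ | $18\pi^2$ | $(\frac23V,0)$ |
| $S^2\times S^2$ | $4$ | $4\pi$ | $16\pi^2$ | $(\frac23V,\frac23V)$ |

**Other fundamental groups.** As in [11], it follows that every closed Einstein four-manifold with $\sec\ge0$ and an isometric $T$-action is locally symmetric. If the Einstein constant is zero, the metric is flat. Otherwise the universal cover is a finite cover, by Myers' theorem. The lifted Killing fields then generate a two-torus of isometries, and Theorem 1 applies to the cover.

**Non-symmetric examples.** Theorem 2 shows that every non-symmetric closed simply connected toric four-manifold with $\mathrm{Ric}=g$ has an axis whose Gauss curvature exceeds $1$ at some point. At that point $M$ also has a plane of negative curvature. This applies to the infinite families constructed in [3, 10].

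## Appendix. Proof of the gap inequality

The result and the method are due to Gursky and LeBrun [7]. Write $W=W^+$ and $w=|W|$. We use two classical facts about closed oriented four-manifolds with $\mathrm{Ric}=g$. The first is the Weitzenböck formula ([5], [1, 16.73]):
$$\tfrac12\Delta w^2=|\nabla W|^2+2w^2-18\det W\ \ge\ |\nabla W|^2+(2-\sqrt6\,w)w^2.\tag{7}$$
The inequality in (7) holds because $W$ is a trace-free symmetric $3\times3$ matrix. The second is the Sobolev inequality [9], valid for all smooth $u$:
$$2V^{1/2}\Big(\int u^4\Big)^{1/2}\le\int\big(3|\nabla u|^2+2u^2\big).\tag{8}$$

For $\varepsilon>0$, put $h=(w^2+\varepsilon)^{1/2}$. We first check the refined Kato inequality
$$|\nabla W|^2\ge\tfrac53|\nabla h|^2.\tag{9}$$
At a point, choose an orthonormal eigenbasis $\omega_1,\omega_2,\omega_3$ of $W$, with eigenvalues $\lambda_a$, whose associated complex structures satisfy $J_1J_2=J_3$. Let $D_{ab}=D_{ba}$ be the vector dual to $v\mapsto\langle(\nabla_vW)\omega_a,\omega_b\rangle$. The Bianchi identity $\delta W=0$ says that $\sum_bJ_bD_{ab}=0$ for each $a$. With $\xi_1=J_1D_{23}$, $\xi_2=J_2D_{31}$ and $\xi_3=J_3D_{12}$, this becomes
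$$D_{11}=\xi_3-\xi_2,\qquad D_{22}=\xi_1-\xi_3,\qquad D_{33}=\xi_2-\xi_1 .$$
Hence $\sum|D_{aa}|^2\le3\sum|\xi_a|^2$, and
$$|\nabla W|^2=\sum|D_{aa}|^2+2\sum|\xi_a|^2\ge\tfrac53\sum|D_{aa}|^2 .$$
Since $h\nabla h=\sum\lambda_aD_{aa}$ and $\sum\lambda_a^2\le h^2$, Cauchy–Schwarz gives (9).

Put $u=h^{1/3}$. By (7) and (9),
$$3u\Delta u=h^{-4/3}\big(h\Delta h-\tfrac23|\nabla h|^2\big)\ge(2-\sqrt6\,w)\,w^2h^{-4/3}.$$
Integrating and applying (8), we get
$$2V^{1/2}\Big(\int h^{4/3}\Big)^{1/2}\le\int\Big((\sqrt6\,w-2)\,w^2h^{-4/3}+2h^{2/3}\Big).$$
Let $\varepsilon\to0$, noting that $w^2h^{-4/3}\le w^{2/3}$. Dominated convergence and Cauchy–Schwarz give
$$2V^{1/2}\Big(\int w^{4/3}\Big)^{1/2}\le\sqrt6\int w^{5/3}\le\sqrt6\,\Big(\int w^2\Big)^{1/2}\Big(\int w^{4/3}\Big)^{1/2}.$$
If $w\not\equiv0$, it follows that $\int w^2\ge\frac23V$.

If equality holds, then $w$ is a constant multiple of $w^{2/3}$. Being continuous, $w$ is then constant, so $w^2=\frac23$. Now (7) gives $\nabla W=0$. Reversing the orientation gives the statement for $W^-$. ∎
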